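\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{\Large Short proofs of stability for monotone vorticities\\
and of perimeter growth for patches in the half cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Jeong and Lim proved that a non-negative, non-increasing vorticity
$\zeta(x_1)$ with bounded support is a stable solution of the Euler equations in
$\R_{>0}\times\T$, with a quantitative estimate in a weighted $L^1$ norm. They
deduced that some vortex patches have linear perimeter growth for all time. We
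give short proofs of both theorems, with explicit constants. The stability
estimate follows from Chebyshev's inequality applied to one conserved quantity,
and needs no rearrangement inequality or cut-off. The perimeter growth turns out
not to require stability: it occurs for a round disc of radius $3$ tangent to the
wall.
\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$ and $S_+=\R_{>0}\times\T$. The vorticity of an ideal
incompressible fluid in $S_+$ solves
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0\quad\text{in }(0,\infty)\times S_+,
\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $u$ is given by the Biot--Savart law \eqref{BS} below. We work with
Yudovich solutions \cite{Yu}; for the cylinder, see \cite{Ke} and
\cite[Appendix]{BD}, applied to data that are odd in $x_1$. Thus each
$\omega_0\in L^\infty(S_+)$ with bounded support generates a unique global weak
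solution. Its velocity is bounded, log-Lipschitz in $x$, and tangent to the wall
$\partial S_+=\{0\}\times\T$. The flow maps $\phi_t$ are area-preserving
homeomorphisms of $\overline{S_+}$ that preserve the wall, and
$\omega(t)\circ\phi_t=\omega_0$. In particular, $\omega(t)$ has bounded support.
This well-posedness statement is the only result on the Euler equations that our
proofs quote.

The purpose of this paper is to reprove the two theorems of Choi--Jeong--Lim
\cite{CJL} by simpler arguments.

\subsection{Main results}

Distances are measured in the norm
\[
\|f\|_{J_1}:=\int_{S_+}(1+x_1)|f(x)|\,dx .
\]
A vorticity depending on $x_1$ alone has $u_1=0$, so it is stationary. The first
result is the stability theorem \cite[Theorem 1.1]{CJL}, with the constants made
explicit.

\begin{thm}\label{thm_stab}
Let $L,M>0$. Suppose that $\zeta=\zeta(x_1)$ is non-increasing, takes values in
$[0,M]$, and vanishes for $x_1\ge L$. Then every solution of \eqref{euler} whose
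datum $\omega_0\in L^\infty(S_+)$ is non-negative with bounded support obeys
\begin{equation}\label{main}
\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_1}\le
4\sqrt{\pi M}\,(1+L)^{3/2}\,\|\omega_0-\zeta\|_{J_1}^{1/2}
+(1+L)\,\|\omega_0-\zeta\|_{J_1}.
\end{equation}
\end{thm}

\begin{rmk}
As in \cite{CJL}, the perturbation need not be small, and the constants do not
depend on its supremum or on the size of its support.
\end{rmk}

We turn to patches $\omega(t)=1_{\Omega_t}$, where $\Omega_t=\phi_t(\Omega_0)$.
Theorem 1.3 of \cite{CJL} asserts that $\length(\partial\Omega_t)\ge C_2t$ for
all $t\ge0$, for some $C_2>0$ and some bounded open set $\Omega_0$ whose boundary
is smooth, is connected, meets the wall, and has length at most $20$. The next
result contains this statement, with $C_2=1$.

\begin{thm}\label{thm_per}
Let $\Omega_0$ be the interior of a Jordan curve in
$[0,\infty)\times(-\pi,\pi)$ that passes through a point $p=(0,p_2)$ of the wall.
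Let $k_0$ be the average of $x_2$ over $\Omega_0$. Then
\begin{equation}\label{growth}
\length(\partial\Omega_t)\ge\frac{|\Omega_0|-21}{2\pi}\,t+2(p_2-k_0),
\qquad t\ge0.
\end{equation}
In particular, the open disc $\Omega_0$ of radius $3$ centered at $(3,0)$
satisfies
\[
\length(\partial\Omega_0)=6\pi<20,\qquad
\length(\partial\Omega_t)\ge t\quad\text{for all }t\ge0 .
\]
\end{thm}

Marchioro--Pulvirenti \cite{MP} proved $L^1$ stability of monotone profiles in a
bounded channel and in a disc. Their method was carried to the plane by Choi--Lim
\cite{CL} and to $S_+$ in \cite{CJL}. These two papers truncate $\omega(t)$,
compare the truncation with its decreasing rearrangement by a quantitative
rearrangement inequality, and use the nonexpansivity of rearrangements to return
to $\zeta$. The truncation errors and the weighted part of the norm are estimated
separately.

Closest to our proof of Theorem \ref{thm_stab} are Sideris--Vega \cite{SV}, on
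circular patches, and Lemou \cite{Le}. Lemou compares the level sets of a solution
directly with those of the steady state, through a refined Hardy--Littlewood
inequality for generalized rearrangements. This gives $L^1$ estimates that do not
involve $\|\omega_0\|_{L^\infty}$, also in unbounded channels. He passes to
weighted norms by a further argument by contradiction.

For patches in the plane, linear perimeter growth for all time was obtained near
the Rankine vortex by Drivas--Elgindi--Jeong \cite{DEJ}; see also Brownfield
\cite{Br}. In the half plane, Chen--Sun \cite{CS}, following an idea of
Guo--Jeong--Zhao \cite{GJZ}, proved filamentation without a stability theorem by
showing that a sparse part of the vorticity lags behind the center of mass.

\subsection{Key ideas}

For Theorem \ref{thm_stab}, we regard $\|\omega(t)-\zeta\|_{J_1}$ as the integral
of $1+x_1$ over the three-dimensional region between the graphs of $\omega(t)$ and
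$\zeta$. Write the level set $\{\zeta>s\}$ as $\{x_1<r(s)\}$. The integral of
$|x_1-r(s)|$ over the same region is conserved. This invariant is classical. It is
an impulse--Casimir functional in the sense of Arnold's method \cite{Ar}, known as
the pseudomomentum; see McIntyre--Shepherd \cite{MS} and Dritschel \cite{Dr}. For
a single patch it is the quantity used in \cite{SV} and recalled in
\cite[Section 1.2]{CJL}.

Our observation is that this invariant gives the whole weighted estimate in one
step. For $s\ge M$ the level set is empty, so we are free to put $r(s)=-1$. At
these heights the conserved weight is exactly $1+x_1$, and large values of
$\omega$ need no separate treatment. The weight then degenerates only on a layer
of volume at most $4\pi M\eps$, and Chebyshev's inequality handles the rest.

\medskip

For Theorem \ref{thm_per}, we keep the idea of \cite{CJL} of comparing a particle
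on the wall with the vertical center of mass. There the two speeds are estimated
by keeping the patch close to a steady strip. We show instead that, for
\emph{every} patch of area $m$, they equal $m/2\pi$ and $m/4\pi$ up to errors
bounded by absolute constants. A large area therefore replaces stability. Two
standard facts enter: only the image vorticity moves the center of mass (as in
Iftimie--Sideris--Gamblin \cite{ISG}), and the kernel differs from its vertical
mean by an integrable function (cf.\ \cite{BD}).

\subsection*{Organization of the paper}

Section 2 records the Biot--Savart law and the conserved quantities, and proves
Theorem \ref{thm_stab}. Section 3 estimates the two speeds and proves Theorem
\ref{thm_per}. Neither proof depends on the other.

\section{Stability}

\subsection{The cylindrical Biot--Savart law}

With $\bar y=(y_1,-y_2)$ and the sign convention of \cite{CJL}, the velocity is
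\begin{equation}\label{BS}
u(t,x)=\int_{S_+}\big[K(x-y)-K(x+\bar y)\big]\,\omega(t,y)\,dy,\qquad
K(z)=\frac{(\sin z_2,\,-\sinh z_1)}{4\pi(\cosh z_1-\cos z_2)} .
\end{equation}
The kernel $K$ is locally integrable on $\R\times\T$, so the double integrals of
$K(x-y)$ and $K(x+\bar y)$ over bounded sets converge absolutely.

\subsection{Conserved quantities}

Since $\phi_t$ preserves area, the measure $|\{\omega(t)>s\}|$ is constant in time
for each $s>0$. So is the impulse $\int x_1\omega(t)\,dx$. Indeed,
\[
\frac{d}{dt}\int_{S_+}x_1\omega\,dx=\int_{S_+}u_1\omega\,dx
=\int_{S_+}\int_{S_+}\big[K_1(x-y)-K_1(x+\bar y)\big]
\omega(t,x)\omega(t,y)\,dy\,dx=0,
\]
because the bracket changes sign when $x$ and $y$ are exchanged.

\subsection{Proof of Theorem \ref{thm_stab}}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
For $0<s<M$, let $r(s)\in[0,L]$ be the length of the interval
$\{x_1>0:\zeta(x_1)>s\}$. For $s\ge M$, let $r(s)=-1$. Define
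\[
q_t(x,s):=1_{\{\omega(t,x)>s\}}-1_{\{\zeta(x_1)>s\}},\qquad
D(t):=\int_0^\infty\!\!\int_{S_+}|x_1-r(s)|\,|q_t(x,s)|\,dx\,ds .
\]
The function $q_t$ has bounded support in $S_+\times(0,\infty)$, and $|q_t|\le1$.
As $\omega(t)$ and $\zeta$ are non-negative,
\begin{equation}\label{layer}
\int_0^\infty q_t\,ds=\omega(t)-\zeta,\qquad
\int_0^\infty|q_t|\,ds=|\omega(t)-\zeta| .
\end{equation}

By the monotonicity of $\zeta$, we have $q_t\le0$ where $x_1<r(s)$ and $q_t\ge0$
where $x_1>r(s)$. Hence both absolute values in $D(t)$ may be dropped:
\[
D(t)=\int_{S_+}x_1\big(\omega(t)-\zeta\big)\,dx
-\int_0^\infty r(s)\Big(|\{\omega(t)>s\}|-|\{\zeta>s\}|\Big)\,ds .
\]
Both terms are constant in time by Section 2.2. Since
$|x_1-r(s)|\le(1+L)(1+x_1)$, we get from \eqref{layer} that
\begin{equation}\label{Dbound}
D(t)=D(0)\le(1+L)\,\|\omega_0-\zeta\|_{J_1}.
\end{equation}

For $\eps>0$, the layer $B_\eps:=\{(x,s):0<s<M,\ |x_1-r(s)|<\eps\}$ has volume at
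most $4\pi M\eps$. The number $1+r(s)$ is at most $1+L$, and it vanishes for
$s\ge M$. Therefore
\[
1+x_1\le|x_1-r(s)|+\big(1+r(s)\big)
\le|x_1-r(s)|+(1+L)\Big(1_{B_\eps}+\frac{|x_1-r(s)|}{\eps}\Big).
\]
Multiplying by $|q_t|$ and integrating in $(x,s)$ gives
\[
\|\omega(t)-\zeta\|_{J_1}\le D(t)+(1+L)\Big(4\pi M\eps+\frac{D(t)}{\eps}\Big).
\]
The infimum of the right-hand side over $\eps>0$ is
$D(t)+4(1+L)\sqrt{\pi MD(t)}$. Together with \eqref{Dbound}, this proves
\eqref{main}.
\end{proof}

\section{Perimeter growth}

\subsection{An estimate for the Poisson kernel}

For a patch, the second component of \eqref{BS} reads
\begin{equation}\label{u2}
u_2(t,x)=\frac1{4\pi}\int_{\Omega_t}\big[P(x+\bar y)-P(x-y)\big]\,dy,\qquad
P(z):=\frac{\sinh z_1}{\cosh z_1-\cos z_2}.
\end{equation}

\begin{lem}\label{lem_P}
The function $P-1$ is integrable on $S_+$, and every measurable set
$A\subset S_+$ satisfies
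\[
\Big|\int_A(P-1)\,dz\Big|\le7 .
\]
\end{lem}

\begin{proof}
For $z_1>0$ and $\rho=e^{-z_1}$, the function $P$ is the Poisson kernel
\[
P(z)=\frac{1-\rho^2}{1-2\rho\cos z_2+\rho^2}=1+2\sum_{n\ge1}\rho^n\cos nz_2 .
\]
Thus $\int_\T(P-1)\,dz_2=0$ and $\int_\T(P-1)^2\,dz_2=4\pi\rho^2/(1-\rho^2)$. The
Cauchy--Schwarz inequality on $\T$ yields
\[
\int_{S_+}|P-1|\,dz\le
\int_0^1\Big(\frac{8\pi^2\rho^2}{1-\rho^2}\Big)^{1/2}\frac{d\rho}{\rho}
=\sqrt2\,\pi^2<14 .
\]
The positive and negative parts of $P-1$ have equal integrals, so each integral is
less than $7$.
\end{proof}

\subsection{Velocity on the wall and velocity of the center of mass}

\begin{lem}\label{lem_speed}
Let $\Omega_0\subset S_+$ be a bounded open set of area $m>0$. Then, for all
$t\ge0$,
\[
u_2(t,\cdot)\ge\frac{m-7}{2\pi}\quad\text{on }\partial S_+,\qquad\qquad
\frac1m\int_{\Omega_t}u_2(t,x)\,dx\le\frac{m+7}{4\pi}.
\]
\end{lem}

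\begin{proof}
Fix $t$ and put $W(x):=\int_{\Omega_t}P(x+\bar y)\,dy$ for $x\in\overline{S_+}$.
The set $\{x+\bar y:y\in\Omega_t\}$ lies in $S_+$ and has area $m$, so Lemma
\ref{lem_P} gives
\begin{equation}\label{W}
|W(x)-m|\le7 .
\end{equation}
If $x_1=0$, then $P(x-y)=-P(x+\bar y)$, and \eqref{u2} becomes
$u_2(t,x)=W(x)/2\pi$. This proves the first bound. Since $P(-z)=-P(z)$, the
integral of $P(x-y)$ over $\Omega_t\times\Omega_t$ is zero. Hence
$\int_{\Omega_t}u_2\,dx=\frac1{4\pi}\int_{\Omega_t}W\,dx$, which proves the
second.
\end{proof}

\subsection{Proof of Theorem \ref{thm_per}}

\begin{proof}[Proof of Theorem \ref{thm_per}]
Extend $u$ periodically to $[0,\infty)\times\R$, and let
$\Phi_t=(\Phi_{t,1},\Phi_{t,2})$ be its flow, which is a lift of $\phi_t$. The
projection onto the cylinder is a local isometry, and it maps the plane Jordan
curve $\Phi_t(\partial\Omega_0)$ bijectively onto
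$\partial\Omega_t=\phi_t(\partial\Omega_0)$. So these two curves have the same
length, which we allow to be infinite.

Put $m=|\Omega_0|$ and $k(t):=\frac1m\int_{\Omega_0}\Phi_{t,2}(x)\,dx$. Then
$k(0)=k_0$ and $k'(t)=\frac1m\int_{\Omega_t}u_2\,dx$. The particle starting at $p$
remains on the wall. Integrating the two bounds of Lemma \ref{lem_speed} in time,
we obtain
\[
\Phi_{t,2}(p)-k(t)\ge p_2-k_0+\Big(\frac{m-7}{2\pi}-\frac{m+7}{4\pi}\Big)t
=p_2-k_0+\frac{m-21}{4\pi}\,t .
\]
A lowest point of the compact set $\Phi_t(\overline{\Omega_0})$ lies on its
boundary $\Phi_t(\partial\Omega_0)$, and its height is at most the average $k(t)$.
This closed curve also passes through $\Phi_t(p)$. Its length is therefore at
least $2\big(\Phi_{t,2}(p)-k(t)\big)$, and \eqref{growth} follows.

The closed disc of radius $3<\pi$ centered at $(3,0)$ lies in
$[0,\infty)\times(-\pi,\pi)$. For this disc, $p=(0,0)$, $k_0=0$, and
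$m-21=9\pi-21>2\pi$.
\end{proof}

\begin{rmk}
The patches of \cite{CJL} are close to the strip $\{x_1<1\}$ and have area
$2\pi<21$. Combining our two arguments covers that regime as well. Let
$\Sigma=\{x_1<\alpha\}$ with any $\alpha>0$. Since $P-1$ has mean zero on each
vertical circle,
\[
|W(x)-m|\le\int_{\Omega_t\triangle\Sigma}|P(x+\bar y)-1|\,dy .
\]
Given $\eta>0$, Theorem \ref{thm_stab} and the integrability of $P-1$ make the
right-hand side at most $\eta$ for all $t$ and $x$, provided that
$\|1_{\Omega_0}-1_\Sigma\|_{J_1}$ is small enough. Then $\eta$ replaces $7$ in
\eqref{W}, and $3\eta$ replaces $21$ in \eqref{growth}.
\end{rmk}

\end{document}
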